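\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\rra}{\rightrightarrows}

\title{Stability for filtrations of closure spaces using one lifting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N31; Secondary 54A05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bubenik and Mili\'cevi\'c that homotopy-invariant functors on filtrations of \v{C}ech closure spaces are stable for the Gromov--Hausdorff distance. One elementary lemma supplies both the interleaving maps and the homotopies. The argument does not compose correspondences or compute closures in a cylinder, and it treats all six homotopy theories at once.
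\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Persistent homology is useful for noisy data because it is stable~\cite{CEH}. For example, metric spaces that are close in the Gromov--Hausdorff distance have Vietoris--Rips persistence modules that are close in the interleaving distance~\cite{CdSO}. \v{C}ech's closure spaces~\cite{Cech} allow such statements to be made simultaneously for metric spaces, weighted graphs, weighted digraphs and filtered topological spaces. Bubenik and Mili\'cevi\'c~\cite{BM} defined a Gromov--Hausdorff distance for filtrations of closure spaces, studied six homotopy theories, and proved that a functor invariant for any one of them is stable.

\subsection*{Our contributions}

We prove their theorem, including its sharp form \cite[Theorems 8.26 and 8.29]{BM}, directly from the definitions.

\subsubsection*{Stability}

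Let $H$ be a functor from closure spaces to an arbitrary category, invariant for one of the homotopy theories of Definition~\ref{def:homotopy}. These include the six theories of~\cite{BM}.

\begin{theorem*}[Theorems~\ref{thm:sharp} and~\ref{thm:stability}]
An $\eps$-correspondence between filtered closure spaces $X$ and $Y$ induces an $\eps$-interleaving of $HX$ and $HY$. For all filtrations of closure spaces $X$ and $Y$,
\[ d_I(HX,HY)\le 2d_{GH}(X,Y). \]
\end{theorem*}

\subsubsection*{Lifting}

The only tool is that continuity passes across an $\eps$-correspondence $C$.

\begin{lemma*}[Lemma~\ref{lem:lift}]
If $u:Z\to X_t$ is continuous and $v$ is any function with $(u(z),v(z))\in C$ for all $z\in Z$, then $v:Z\to Y_{t+\eps}$ is continuous.
\end{lemma*}

Choose functions $f$ and $g$ whose graphs lie in $C$ and in its transpose. They are continuous by the lemma. The points $x$ and $gf(x)$ both correspond to $f(x)$. So, by the lemma again, the function on a cylinder that jumps from $gf(x)$ to $x$ is continuous. This is the homotopy needed for an interleaving.

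\subsection*{Related work}

The homotopy theory of closure spaces was developed for applications by Rieser~\cite{Rieser} and in~\cite{BM}. The use of maps subordinate to a correspondence to build an interleaving is due to Chazal, de Silva, and Oudot \cite[Sections 3 and 4.1]{CdSO}. They show that two maps subordinate to the same multivalued map are contiguous, show that shifts add under composition, and then apply both facts to $C^T\circ C$. Kapulkin and Koyanagi~\cite{KK} recently adapted their method to path complexes.

The proof in~\cite{BM}, which is the only earlier proof of the general theorem that we know, follows this plan in six steps:
\begin{enumerate}
\item a reformulation of the definition of $\eps$-multivalued map (Lemma 8.11);
\item a composition law for these maps (Lemma 8.12);
\item continuity of subordinate maps (Lemma 8.22);
\item a criterion for one-step $(J_\top,\times)$ homotopy, from a computation of closures in the cylinder (Proposition 4.28);
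\item verification of that criterion for two subordinate maps (Proposition 8.23);
\item a comparison of homotopy theories, to reach the other five (Theorem 4.36).
\end{enumerate}
Here Lemma~\ref{lem:lift} takes the place of (1) and (3), and steps (2), (4), (5) and (6) are not needed.

Our work is indebted to the proof of \cite[Lemma 8.11]{BM} for the device of choosing a subordinate map adapted to a given subset. What we add is to state the outcome for maps out of an arbitrary closure space, and to take that space to be the cylinder. Two other arguments are related. M\'emoli~\cite{Memoli} compares finite filtered spaces through a third set that maps to both, a role played here by $Z$. For weighted digraphs, Chowdhury and M\'emoli~\cite{CM} check directly, by estimating edge weights, that $gf$ is homotopic to an inclusion.

\section{Closure spaces}

This section and the next fix terminology, following~\cite{Cech,BM}.

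\subsection{Closures}

\begin{definition}
A \emph{closure space} is a set $X$ with an operator $c_X$ on its subsets satisfying $c_X(\varnothing)=\varnothing$, $A\subset c_X(A)$ and $c_X(A\cup B)=c_X(A)\cup c_X(B)$. A function $f:X\to Y$ between closure spaces is \emph{continuous} if $f(c_X(A))\subset c_Y(f(A))$ for all $A\subset X$. We write $\cat{Cl}$ for the resulting category and $*$ for the one-point space.
\end{definition}

The third axiom makes closures \emph{monotone}: $A\subset B$ implies $c_X(A)\subset c_X(B)$.

\subsection{Homotopy}

Let $\otimes:\cat{Cl}\times\cat{Cl}\to\cat{Cl}$ be a functor that is the cartesian product on underlying sets and functions, and for which the projection $X\otimes *\to X$ is always a homeomorphism. Every product operation in the sense of~\cite{BM} is of this kind. The standard examples are the categorical product $\times$ and the inductive product $\boxplus$ \cite[17.C and 17.D]{Cech}. For all $X$ and $J$ the projection
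\[ \pi:X\otimes J\longrightarrow X\otimes *\cong X \]
is continuous. We use nothing else about the closure on $X\otimes J$.

\begin{definition}\label{def:homotopy}
Let $\otimes$ be as above and let $J$ be a closure space with two distinct marked points $0$ and $1$. A \emph{one-step $(J,\otimes)$ homotopy} from $f:X\to Y$ to $g:X\to Y$ is a continuous map $h:X\otimes J\to Y$ with $h(-,0)=f$ and $h(-,1)=g$. A functor $H:\cat{Cl}\to\cat{D}$ is \emph{$(J,\otimes)$-homotopy invariant} if $H(f)=H(g)$ whenever $f$ and $g$ are joined by a one-step homotopy, or equivalently by a finite zigzag of them.
\end{definition}

The six theories of~\cite{BM} arise by taking $\otimes\in\{\times,\boxplus\}$ and taking $J$ to be the topological unit interval $I_\tau$, the Sierpi\'nski space $J_+$, or the indiscrete two-point space $J_\top$. From now on, fix any pair $(J,\otimes)$ as in Definition~\ref{def:homotopy}.

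\section{Filtrations of closure spaces and persistence modules}

\subsection{Filtrations}\label{sec:filtrations}

\begin{definition}
A \emph{filtration of closure spaces} is a functor $t\mapsto X_t$ from $(\R,\le)$ to $\cat{Cl}$ whose structure maps are monomorphisms, that is, continuous injections. It is a \emph{filtered closure space} if these maps are inclusions of sets. In that case we also write $X$ for the set $\bigcup_t X_t$.
\end{definition}

In any filtration, each set $X_t$ injects into the direct limit of the underlying sets. Identifying $X_t$ with its image gives an isomorphic filtered closure space, which we denote by $X'$.

\subsection{Persistence modules and interleaving}

\begin{definition}
A \emph{persistence module} in a category $\cat{D}$ is a functor $(\R,\le)\to\cat{D}$. For $\eps\ge0$, an \emph{$\eps$-interleaving} of persistence modules $M$ and $N$ consists of morphisms $\varphi_t:M_t\to N_{t+\eps}$ and $\psi_t:N_t\to M_{t+\eps}$, natural in $t$, such that $\psi_{t+\eps}\varphi_t$ and $\varphi_{t+\eps}\psi_t$ are the structure maps $M_t\to M_{t+2\eps}$ and $N_t\to N_{t+2\eps}$. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of the $\eps$ for which one exists.
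\end{definition}

Throughout, $\inf\varnothing=\infty$. A filtration $X$ and a functor $H:\cat{Cl}\to\cat{D}$ compose to give a persistence module $HX$.

\section{Stability}

We recall the distance of~\cite{BM}, prove the lifting lemma, and deduce the theorem.

\subsection{Correspondences and Gromov--Hausdorff distance}

A \emph{multivalued map} $C:X\rra Y$ is a subset of $X\times Y$ that projects onto $X$. For $A\subset X$, put $C(A)=\{y\mid (a,y)\in C\text{ for some }a\in A\}$, and put $C^T=\{(y,x)\mid(x,y)\in C\}$. A function $X\to Y$ is \emph{subordinate} to $C$ if its graph lies in $C$. Such functions exist by the axiom of choice.

\begin{definition}[{\cite[Definitions 8.10 and 8.14]{BM}}]\label{def:corr}
Let $X$ and $Y$ be filtered closure spaces and let $\eps\ge0$. We call $C:X\rra Y$ an \emph{$\eps$-multivalued map} if, for every $t\in\R$,
\begin{enumerate}
\item[(M1)] $C(X_t)\subset Y_{t+\eps}$, and
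\item[(M2)] $C(c_{X_t}(A))\subset c_{Y_{t+\eps}}(s(A))$ for every $A\subset X_t$ and every $s$ subordinate to $C$.
\end{enumerate}
If both $C$ and $C^T$ are $\eps$-multivalued maps, then $C$ is an \emph{$\eps$-correspondence}. Set
\[ d_{GH}(X,Y)=\tfrac12\inf\{\eps\ge0\mid\text{there is an $\eps$-correspondence }X\rra Y\}. \]
For general filtrations, set $d_{GH}(X,Y)=d_{GH}(X',Y')$.
\end{definition}

\subsection{Lifting}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $C:X\rra Y$ be an $\eps$-multivalued map, $Z$ a closure space, and $u:Z\to X_t$ a continuous map. Then every function $v:Z\to Y$ with $(u(z),v(z))\in C$ for all $z\in Z$ is a continuous map $Z\to Y_{t+\eps}$.
\end{lemma}

\begin{proof}
By (M1), $v$ takes values in $Y_{t+\eps}$. Fix $B\subset Z$. For $x\in u(B)$, pick $b\in B$ with $u(b)=x$ and put $s(x)=v(b)$. For all other $x\in X$, pick any $s(x)\in C(\{x\})$. Then $s$ is subordinate to $C$ and $s(u(B))\subset v(B)$. Hence
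\[
v(c_Z(B))\subset C\bigl(u(c_Z(B))\bigr)
\subset C\bigl(c_{X_t}(u(B))\bigr)
\subset c_{Y_{t+\eps}}\bigl(s(u(B))\bigr)
\subset c_{Y_{t+\eps}}(v(B)),
\]
by the hypothesis on $v$, the continuity of $u$, (M2), and monotonicity, in that order.
\end{proof}

\subsection{Interleaving and stability}

\begin{theorem}[Sharp Stability Theorem]\label{thm:sharp}
Let $C:X\rra Y$ be an $\eps$-correspondence of filtered closure spaces. Let $f$ and $g$ be subordinate to $C$ and $C^T$, respectively.
\begin{enumerate}
\item For every $t$, they restrict to continuous maps $f_t:X_t\to Y_{t+\eps}$ and $g_t:Y_t\to X_{t+\eps}$, natural in $t$. There are one-step $(J,\otimes)$ homotopies from $g_{t+\eps}f_t$ to $X_t\incl X_{t+2\eps}$ and from $f_{t+\eps}g_t$ to $Y_t\incl Y_{t+2\eps}$.
\item If $H:\cat{Cl}\to\cat{D}$ is $(J,\otimes)$-homotopy invariant, then the morphisms $H(f_t)$ and $H(g_t)$ form an $\eps$-interleaving of $HX$ and $HY$.
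\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lift}, with $u$ an identity map, shows that $f_t$ and $g_t$ are continuous. Being restrictions of $f$ and $g$, they commute with the inclusions. Define $h:X_t\otimes J\to X$ by
\[
h(x,j)=\begin{cases} g(f(x)), & j=0,\\ x, & j\ne0.\end{cases}
\]
In both cases $(f(x),h(x,j))\in C^T$. So Lemma~\ref{lem:lift}, applied to $C^T$ and the continuous map $u=f_t\circ\pi:X_t\otimes J\to Y_{t+\eps}$, shows that $h:X_t\otimes J\to X_{t+2\eps}$ is continuous. This is the first homotopy, and exchanging $X$ and $Y$ gives the second. Applying $H$ to (1) gives (2).
\end{proof}

For $(J,\otimes)=(J_\top,\times)$, part (1) is the $\eps$ one-step homotopy interleaving of \cite[Theorem 8.26]{BM}.

\begin{theorem}[Stability Theorem]\label{thm:stability}
For all filtrations of closure spaces $X$ and $Y$ and every $(J,\otimes)$-homotopy invariant functor $H:\cat{Cl}\to\cat{D}$,
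\[ d_I(HX,HY)\le 2d_{GH}(X,Y). \]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sharp}, every $\eps$-correspondence $X'\rra Y'$ gives an $\eps$-interleaving of $HX'\cong HX$ and $HY'\cong HY$. Take the infimum over $\eps$.
\end{proof}

A persistence module of vector spaces is \emph{q-tame} if its structure maps $M_s\to M_t$ have finite rank for all $s<t$. Such a module has a persistence diagram $D(M)$, and the algebraic stability theorem~\cite{CdSGO} states that the bottleneck distance satisfies $d_B(D(M),D(N))\le d_I(M,N)$ for q-tame $M$ and $N$. This gives the version for diagrams.

\begin{corollary}
If, in Theorem~\ref{thm:stability}, $H$ takes values in vector spaces over a field and $HX$ and $HY$ are q-tame, then $d_B(D(HX),D(HY))\le 2d_{GH}(X,Y)$.
\end{corollary}

We close with a comment on the composition law, which was not used above but is needed for the triangle inequality for $d_{GH}$.

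\begin{remark}
The law says that if $C:X\rra Y$ is $\eps$-multivalued and $E:Y\rra W$ is $\delta$-multivalued, then $E\circ C$ is $(\eps+\delta)$-multivalued. The proof of \cite[Lemma 8.12]{BM} ends with an equality that amounts to $(E\circ C)(\pi_1S)=\pi_2S$ for $S\subset E\circ C$, where $\pi_1$ and $\pi_2$ are the projections. This equality can fail. Take the constant filtrations $X=Y=*$ and $W=J_\top$, the full relations $C$ and $E$, and $S=\{(*,0)\}$.

The law itself is true. Condition (M1) is immediate. For (M2), let $A\subset X_t$ and let $k$ be subordinate to $E\circ C$. Choose $f$ with $(x,f(x))\in C$ and $(f(x),k(x))\in E$ for all $x\in X$. As in the proof of Lemma~\ref{lem:lift}, choose $s$ subordinate to $E$ with $s(f(A))\subset k(A)$. Then
\[
E\bigl(C(c_{X_t}(A))\bigr)\subset E\bigl(c_{Y_{t+\eps}}(f(A))\bigr)
\subset c_{W_{t+\eps+\delta}}\bigl(s(f(A))\bigr)\subset c_{W_{t+\eps+\delta}}(k(A)).
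\]
\end{remark}

\end{document}
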